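# Precision Limits and Quantum Advantage of Fluorescence Lifetime Measurements using Time-Frequency Correlated Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon pairs from a continuous-wave source make it possible to measure a fluorescence lifetime $\tau$ without a pulsed laser. Their advantage has so far been judged by comparing particular instruments. Here, we derive limits for all excitation waveforms and all methods of data analysis, within the linear model of incoherent fluorescence. The figure-of-merit of every classical source obeys $\mathcal F^{-2}\le 2(G-1)$, where $G$ is the second-order correlation of the light averaged over the lifetime. Quantum light of flux $R$ can exceed this bound by at most about $1/(R\tau)$. At equal flux and equal $G$, pairs of bandwidth $B$ and heralding efficiency $\eta_h$ reduce the variance below that of every classical source by a factor approaching $\eta_hB\tau$ or more. At equal photon number alone, there is no advantage. We also prove that the coincidence histogram holds nearly all information of a lossy experiment, and we find the exact value at which the information rate saturates with pump power.

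## I. Introduction

The lifetime of a fluorophore reports on its chemical environment, and fluorescence lifetime imaging microscopy (FLIM) is therefore widely used in the life sciences. Since samples bleach, FLIM methods are ranked by the precision they obtain per photon [1,2]. This photon economy has been calculated for many specific waveforms and detectors [1–5].

In 2023, photon pairs from spontaneous parametric down-conversion (SPDC) were introduced as an alternative to laser pulses [6–8]. One photon excites the sample, and its partner marks the excitation time. Gäbler et al. [9] studied how this method depends on integration time and heralding efficiency. They reported a better figure-of-merit than that of a commercial microscope and left quantitative bounds on a quantum-enhanced regime as an open problem. More recently, Fairbairn et al. [10] measured signal-to-noise ratios 1.6 to 3.0 times higher than with an attenuated pulsed laser.

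However, outperforming one laser does not rule out a better classical source. The quantum limits known to us address other settings: the optimal measurement of a photon emitted at a known time [11], coherent single-photon scattering [12], and coherent multidimensional spectroscopy [13]. Moreover, classical pulses can emulate some experiments with heralded photons [14].

In this work, we determine when a quantum advantage in lifetime estimation exists and how large it is. We also bound the precision of the continuous-wave method at every pair rate. We define the quantities to be compared (sec. II), describe the statistical tools (sec. III) and derive the limits (sec. IV). The study is entirely theoretical.

## II. Fundamentals

Photons enter the sample at mean rate $R$. Each independently produces a detected fluorescence photon with probability $\eta$, after a delay with density

$$h(t)=\tau^{-1}e^{-t/\tau},\qquad t\ge0. \tag{1}$$

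This is the usual model of an unsaturated dye. We assume that fast relaxation erases optical coherence, so that the sample responds to quantum light like a time-resolving photon counter. Given the incident photon times, any idler beam or quantum memory is then independent of $\tau$ and of the fluorescence. Transmitted light is discarded. If it is measured, our upper bounds hold with $R$ and $\eta$ referring to absorbed photons.

The lifetime is inferred from arrival times, not from a calibrated brightness, and the fluorescence is not fed back to the source. We take time to be periodic with the integration time $T$ and drop terms that vanish as $T/\tau\to\infty$.

A dot denotes $\partial/\partial\ln\tau$. The Fisher information per unit time, $I$, limits unbiased estimates by $(\sigma_\tau/\tau)^2\ge1/(IT)$. It satisfies

$$IT=\sup_f\frac{(\partial\,\mathrm Ef)^2}{\operatorname{Var}f}, \tag{2}$$

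where $f$ runs over all square-integrable functions of the data and $\partial$ is the parameter derivative. Our lower bounds on $I$ come from explicit statistics $f$. The figure-of-merit [2] is

$$\mathcal F^2=\eta R/I. \tag{3}$$

A photon labelled with its own delay carries the information $\int\dot h^2/h\,dt=1$ [1]. Labels can only help, so $\mathcal F\ge1$ for any light in this model.

We characterize the illumination by $R$ and by its normally ordered, time-averaged correlation $g^{(2)}$, through

$$G=\int g^{(2)}(t)\,\frac{e^{-|t|/\tau}}{2\tau}\,dt,\qquad D=(R\tau)^2G. \tag{4}$$

The rate at which an excited molecule absorbs a second photon, a known route to photobleaching [15], is proportional to $D$. We call $D$ the two-step dose.

Short laser pulses with period $2a\tau$ serve as a reference. Their delays follow a truncated exponential, which gives [1]

$$\mathcal F^{-2}=1-\frac{a^2}{\sinh^2a},\qquad\text{while}\qquad G=a\coth a. \tag{5}$$

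## III. Method

### A. Model of the Setup

At low gain and without dead time, the setup of ref. [9] produces three independent Poisson processes:

1. Pairs of a herald at time $s$ and a fluorescence click at time $t$, with density $c(t-s)$ and total rate $C$.
2. Lone heralds, with rate $\nu_1=R_1-C>0$.
3. Lone clicks of the fluorescence detector, with rate $\nu_2=R_2-C>0$.

Here $R_{1,2}$ are the single count rates including background, and $c/C$ is $h$ convolved with the instrument response function (IRF). If the partner of an incident photon is detected with probability $\eta_h$, then $C=\eta_h\eta R$. We define

$$\eta_{1,2}=\frac{C}{R_{1,2}},\qquad A=\frac{R_1R_2\tau}{C}. \tag{6}$$

The $\eta_{1,2}$ are the heralding efficiencies of ref. [9], and $A$ measures accidental coincidences. Without background, $A$ is the number of pairs generated per lifetime.

Ref. [9] normalizes the figure-of-merit to coincidences only. We write this version as $\mathcal F_c^2=C/I=\eta_h\mathcal F^2$.

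### B. Data Recording and Processing

The complete record consists of two lists of time tags, without any indication of which clicks belong together. The same problem arises for infinite-server queues, where matching and cross-spectral estimators are known [16,17]. We need bounds for all estimators.

Let $z$ be an event of one of the three types, $m$ the intensity measure of these events, and $\Delta_zf$ the change of $f$ when $z$ is added. For every square-integrable function of a Poisson process [18],

$$\operatorname{Var}f=\sum_{n\ge1}\frac1{n!}\int(\mathrm E\,\Delta_{z_1}\cdots\Delta_{z_n}f)^2\,m(dz_1)\cdots m(dz_n). \tag{7}$$

Applying the corresponding covariance formula to the score gives $\partial\mathrm Ef=\int\mathrm E\Delta_zf\,\dot m(dz)$.

For single clicks $o_1,\dots,o_n$, put $k_n=\mathrm E\Delta_{o_1}\cdots\Delta_{o_n}f$. We write $u(s)$ and $v(t)$ for the herald and fluorescence components of $k_1$, and $w(s,t)$ for the herald–fluorescence block of $k_2$. Because the record is unlabelled, adding a pair acts as $\Delta_s+\Delta_t+\Delta_s\Delta_t$. If $c$ changes at fixed $R_{1,2}$, the terms with $u$ and $v$ cancel, and

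$$\partial\mathrm Ef=\iint\dot c(t-s)\,w(s,t)\,ds\,dt. \tag{8}$$

Let $(J\varphi)(z)$ be the sum of a function $\varphi$ over the clicks of $z$. The covariance operator of the clicks is $S=J^*J$. Its Fourier representation is

$$S(\omega)=\begin{pmatrix}R_1&\hat c^{\,*}\\ \hat c&R_2\end{pmatrix},\qquad \operatorname{diag}(\nu_1,\nu_2)\le S\le2\operatorname{diag}(R_1,R_2). \tag{9}$$

For a real symmetric kernel $k$, consider the statistic

$$f_k=\frac12\sum_{o\ne o'}k(o,o')-\sum_o\int k(o,o')R_{o'}\,do', \tag{10}$$

where $R_{o'}$ is the count rate of the channel of $o'$. It has $k_1=0$, $k_2=k$ and no higher kernels. Its mean is therefore insensitive to first-order changes of $R_{1,2}$, and eq. (7) gives

$$\operatorname{Var}f_k=\iint c\,w^2+\tfrac12\operatorname{Tr}(kSkS). \tag{11}$$

If $k$ contains only a block $w(t-s)$, then $f_k$ is a weighted sum over the background-corrected histogram. Each frequency contributes $R_1R_2|\hat w|^2+\operatorname{Re}[(\hat w^*\hat c)^2]$ to the second term. Since $|\hat c|\le C$,

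$$\operatorname{Var}f_k\le T\int w^2\,(c+R_1R_2+C^2)\,dt. \tag{12}$$

## IV. Results

### A. Heralding Efficiencies and Figure-of-Merit

Define the histogram information $I_H(\beta)=\int\dot c^2/(c+\beta)\,dt$. For any pair rate and IRF, the information of the complete record obeys

$$\frac{I_H(R_1R_2)}{1+\eta_1\eta_2}\le I_H(R_1R_2+C^2)\le I\le\frac{I_H(R_1R_2)}{(1-\eta_1)(1-\eta_2)}. \tag{13}$$

The first inequality follows from $C^2=\eta_1\eta_2R_1R_2$. The second follows from eqs. (2), (8) and (12) with $w=\dot c/(c+R_1R_2+C^2)$.

For the third, take any $f$. In eq. (7), keep all first-order terms and the second-order term of one lone click in each channel:

$$\operatorname{Var}f\ge\iint c\Big[(w+u+v)^2+\frac{\nu_1}{C}u^2+\frac{\nu_2}{C}v^2\Big]+\nu_1\nu_2\iint w^2 .$$

By Cauchy–Schwarz, the bracket is at least

$$\frac{w^2}{1+C/\nu_1+C/\nu_2}=\frac{\nu_1\nu_2\,w^2}{R_1R_2-C^2}\ge(1-\eta_1)(1-\eta_2)\,w^2.$$

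Hence $\operatorname{Var}f\ge(1-\eta_1)(1-\eta_2)\iint(c+R_1R_2)w^2$. Applying Cauchy–Schwarz to eq. (8) completes the proof.

The argument applies to any variation of $c$. Eq. (13) is thus a matrix inequality, valid also for fitted amplitudes and multi-exponential decays. When $\eta_{1,2}\ll1$, no analysis of the time tags can appreciably improve on a properly weighted histogram.

We now fit the amplitude $C$, as is done in practice. Then $1/I_H(\beta)$ is the minimum of $\int w^2(c+\beta)$ subject to $\int w\dot c=1$ and $\int wc=0$. For a negligible IRF,

$$\int\frac{\dot h^2}{h}=1,\qquad\min_\alpha\int(\dot h+\alpha h)^2=\frac1{8\tau},$$

so that $\int w^2c\ge1/C$ and $\int w^2\ge8\tau/C^2$. The weight $w\propto(t/\tau-\frac12)e^{-t/\tau}$ attains the second bound and gives $\int w^2c=80/(27C)$. Therefore

$$(1-\eta_1)(1-\eta_2)(1+8A)\le\mathcal F_c^2\le\frac{80}{27}+8A(1+\eta_1\eta_2). \tag{14}$$

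The left inequality holds for any IRF, because convolution increases neither of the two integrals above. With the optimal weight and a negligible IRF, $\mathcal F_c\to1$ as $A\to0$ by dominated convergence.

Labelling the pairs shows that $\mathcal F_c\ge1$ always. For example, the deviation of about 3 fs at $\tau\approx885$ ps quoted in ref. [9] could be the full statistical error only with at least $8.7\times10^{10}$ true coincidences.

For the comparison with classical light, we must include the thermal bunching of SPDC. Consider $B$ modes per unit time with $\bar n$ pairs per mode. In the broadband limit $B\tau\gg1$, the negative binomial pair statistics correspond to Poisson bursts of $n$ pairs at rates $(B/n)[\bar n/(1+\bar n)]^n$. Summing over bursts per unit time gives

$$\sum n=B\bar n,\qquad\sum n^2=B\bar n(1+\bar n),\qquad\sum n^3=B\bar n(1+\bar n)(1+2\bar n).$$

It follows that $g^{(2)}(t)=1+\delta(t)/B$ and

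$$G=1+\frac1{2B\tau}. \tag{15}$$

We apply eq. (7) to the bursts, with a negligible IRF and $\int wh=0$. The signal (8) grows by $1+\bar n$, and the entries of $S$ grow in modulus by at most this factor. A burst with $n_1$ heralds and $n_2$ fluorescence clicks contributes $n_1^2n_2\int w^2h$ to the first term of eq. (11). Since $\mathrm E\,n_1^2n_2$ is at most $n^3$ times the coincidence probability of one pair, that term grows by at most $(1+\bar n)(1+2\bar n)$. The achievable information is therefore multiplied by at least $(1+\bar n)/(1+2\bar n)\ge1-\bar n$.

### B. Integration Time

We return to Poisson pairs. Accidental coincidences are well known to limit the useful brightness of a pair source (see, e.g., ref. [19]). Eq. (14) shows that no data analysis avoids this limit:

$$T\ge\frac{8\tau(1-\eta_1)(1-\eta_2)}{\eta_1\eta_2}\Big(\frac{\tau}{\sigma_\tau}\Big)^2. \tag{16}$$

Since $\eta_1\le\eta$ and $\eta_2\le\eta_h$, raising the pump power cannot remove this floor, even with detectors that never saturate. For illustration, $\tau=0.9$ ns, $\eta_1=10^{-4}$ and $\eta_2=10^{-2}$ require more than 70 s for 1% precision.

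The saturation value can be found exactly. Let

$$I_G=\frac12\int\frac{d\omega}{2\pi}\operatorname{Tr}\big[(S^{-1}\dot S)^2\big]$$

be Whittle's information for a Gaussian process with spectrum $S$ [20]. Convergence of the counts to a Gaussian process does not by itself imply convergence of the information. We prove instead that

$$\frac{I_G}{1+\varepsilon}\le I\le\big(1+2\sqrt{3M\varepsilon}+\sqrt{12}\,\varepsilon\big)^2I_G, \tag{17}$$

where $\varepsilon=\max_tc(t)/(\nu_1\nu_2)$ and $M=2/(1-\max_i\eta_i)$.

For the lower bound, use $f_k$ with $k=S^{-1}\dot SS^{-1}$. Then $\partial\mathrm Ef_k=\frac12\operatorname{Tr}(\dot Sk)=TI_G$ and $\frac12\operatorname{Tr}(kSkS)=TI_G$. By eq. (9), the remaining term of eq. (11) obeys

$$\iint cw^2\le\varepsilon\nu_1\nu_2\iint w^2\le\frac\varepsilon2\operatorname{Tr}(kSkS).$$

For the upper bound, take any $f$. Let $\|\cdot\|_\nu$ be the $L^2$ norm that weights each click by its lone rate. Keeping only lone clicks in eq. (7) gives $\|k_n\|_\nu^2\le n!\operatorname{Var}f$.

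Let $K$ map a function of two clicks to its value on pair events, and to zero on lone events. As maps from the $\nu$-norm to $L^2(m)$, we have $\|K\|^2\le\varepsilon$ and $\|J\|^2\le M$. The full second-order kernel in eq. (7) is

$$(J\otimes J)k_2+(K\otimes J)k_3+(J\otimes K)k_3+(K\otimes K)k_4,$$

and its squared norm is at most $2\operatorname{Var}f$. The triangle inequality gives

$$\sqrt{\operatorname{Tr}(k_2Sk_2S)}=\|(J\otimes J)k_2\|\le\big(\sqrt2+2\sqrt{6M\varepsilon}+\sqrt{24}\,\varepsilon\big)\sqrt{\operatorname{Var}f}.$$

Finally, $|\partial\mathrm Ef|=\frac12|\operatorname{Tr}(\dot Sk_2)|\le\frac12\sqrt{2TI_G\operatorname{Tr}(k_2Sk_2S)}$. This proves eq. (17).

At fixed $\eta_{1,2}$, $\varepsilon$ is inversely proportional to the pair rate, so $I\to I_G$. To evaluate $I_G$ for a negligible IRF, set $\tau=1$ and

$$p=\sqrt{1-\eta_1\eta_2},\qquad\lambda(\omega)=\frac{1-p^2}{p^2+\omega^2}.$$

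For a relative variation $\chi(\omega)$ of $\hat c$, the integrand of $I_G$ is $\lambda|\chi|^2+2\lambda^2(\operatorname{Re}\chi)^2$. We have $\chi=-i\omega/(1+i\omega)$ for $\ln\tau$ and $\chi=1$ for $\ln C$. Integrating these rational functions gives the matrix elements

$$I_{\tau\tau}=\frac{1-p}{1+p},\qquad I_{\tau C}=-\frac{1-p}{2p},\qquad I_{CC}=\frac{1-p^2}{2p^3}.$$

Fitting the amplitude leaves $I_{\tau\tau}-I_{\tau C}^2/I_{CC}$. With units restored, the exact limit at high pair rate is

$$\boxed{\;I_\infty=\frac{(1-p)(2-p)}{2\tau(1+p)},\qquad p=\sqrt{1-\eta_1\eta_2}.\;} \tag{18}$$

For small efficiencies, $I_\infty\simeq\eta_1\eta_2/(8\tau)$. Eq. (14) then guarantees about half of this value already at $A=10/27$.

### C. Limit for Classical FLIM

We call a source classical if the excitation and all reference beams form a mixture of coherent states. This includes pulsed, modulated and chaotic light. We will show that every such source obeys

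$$\boxed{\;\mathcal F^{-2}\le4(\sqrt G-1)\le2(G-1).\;} \tag{19}$$

We grant ideal detectors, a known $\eta$ and exact knowledge of the excitation intensity $\Phi(t)\ge0$, all of which can only increase $I$. Set $\tau=1$, $x=h*\Phi$ and $y=h*x$. With primes for time derivatives,

$$x'=\Phi-x,\qquad y'=x-y,\qquad\dot x=y-x.$$

The fluorescence is a Poisson process of rate $\eta x$. Writing $\langle\cdot\rangle$ for the time and ensemble average, we have

$$I=\eta\langle(y-x)^2/x\rangle,\qquad\langle x\rangle=R,\qquad\langle x^2\rangle=R^2G.$$

The central step is the inequality

$$\Big\langle\frac{(y-x)^2}{x}\Big\rangle\le\frac2{x_0}\big\langle(x-x_0)^2\big\rangle\qquad\text{for every }x_0>0. \tag{20}$$

Choosing $x_0=R\sqrt G$ yields eq. (19).

To prove eq. (20), we construct a storage function in the sense of Willems [21]. By scaling, take $x_0=1$. By approximation, take $\Phi$ smooth and not identically zero, so that $x>0$. Put $d=y-x$, $e=|1-y|$ and $r_+=\max(r,0)$, and define

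$$U(y)=\begin{cases}e^2,&y\le1,\\2e^2,&y\ge1,\end{cases}\qquad\gamma(y)=\begin{cases}\frac12(2-y)^2,&y\le1,\\2(\frac32-y)_+^2,&y\ge1,\end{cases}$$

$$P=d_+^2/x-\gamma(y),\qquad V=U+P_+.$$

We claim that $d^2/x+V'\le2(x-1)^2$ at almost all times. Averaging over a period then proves eq. (20), since $V$ is Lipschitz along the trajectory. Because $U'=-U_yd$, the claim is equivalent to

$$\frac{d^2}x+(P_+)'\le Q,\qquad Q=2(x-1)^2+U_yd=\begin{cases}2(d^2+de+e^2),&y\le1,\\2(d^2+e^2),&y\ge1.\end{cases}$$

**Times with $P\le0$.** Here $(P_+)'=0$ almost everywhere, so we need $d^2/x\le Q$.

1. Let $y\ge1$. If $x<\frac12$, then $d_+^2/x>\frac12\ge\gamma$, which is excluded. Hence $d^2/x\le2d^2\le Q$.
2. Let $y<1$ and $d\le0$. We use $Q=d^2+e^2+(1-x)^2$. The claim is immediate for $x\ge1$. For $x<1$, it follows from $d^2/x-d^2\le|d|(1-x)\le e^2$.
3. Let $y<1$ and $d>0$. For $x\ge\frac12$, use $Q\ge2d^2$. For $x<\frac12$, the condition $P\le0$ means $x\ge y^2/2$. At fixed $y$, the expression
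$$\frac{d^2/x-Q}{d}=d\Big(\frac1x-2\Big)-2e-\frac{2e^2}d$$
decreases with $x$. At $x=y^2/2$, we have $d^2/x-Q=-\frac12y^2(1-y)^2\le0$.

**Times with $P>0$.** Here $d>0$ and $P_x=1-y^2/x^2<0$. Since $\Phi\ge0$,

$$\frac{d^2}x+P'\le\frac{d^2}x-xP_x-dP_y=(2+\gamma_y)\,d.$$

For $y>1$, the right side is at most $4ed\le Q$. For $y<1$, it equals $yd$. In this case $x<y^2/2<\frac12$, so $Q\ge2d(d+e)=2d(1-x)\ge yd$. Times with $y=1$ are isolated, because $y'=-d\ne0$. This completes the proof.

For $a\to0$, the pulse train of eq. (5) has $\mathcal F^{-2}\simeq G-1\simeq a^2/3$. The constant in eq. (19) is therefore within a factor of two of the best possible.

### D. Limit for Arbitrary Quantum Light

For any state of light, any entangled reference and any measurement on that reference, we will show that

$$\mathcal F^{-2}\le\frac{(2+22\eta)\,\Gamma+8\eta/(R\tau)}{(1-\eta)^2},\qquad\Gamma=G-1+\frac1{2R\tau}. \tag{21}$$

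For $\eta\ll1$, this reads

$$\mathcal F^{-2}\lesssim2(G-1)+\frac1{R\tau}.$$

Again set $\tau=1$. We reveal all incident photon times $t_i$, after which the reference is of no further use. Put $h_i(t)=h(t-t_i)$ and $x=\sum_ih_i$. The terms with $i=j$ in $x^2$ add $R/2$ to its mean, so $\langle(x-R)^2\rangle=R^2\Gamma$.

The fluorescence is no longer Poissonian, since each incident photon produces at most one click. Fix the $t_i$ and a statistic $f$. Let $b_i(t)=\mathrm E\Delta_tf$ with photon $i$ removed, and $b_{ij}(t,s)=\mathrm E\Delta_t\Delta_sf$ with photons $i$ and $j$ removed. The function $b_{ij}$ is symmetric in $t$ and $s$.

The outcomes of the photons are independent. The first two orders of Hoeffding's orthogonal decomposition [22] therefore give $\operatorname{Var}f\ge V_1+V_2$, with

$$V_1=\eta(1-\eta)\sum_i\int h_ib_i^2,\qquad V_2=\eta^2(1-\eta)^2\sum_{i<j}\iint h_i(t)h_j(s)\,b_{ij}^2.$$

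Here we used, once per photon, that a function vanishing on the outcome "no click" has a variance of at least $1-\eta$ times its mean square.

With $\bar b=\sum_ih_ib_i/x$, the signal is

$$\partial\mathrm Ef=\eta\sum_i\int\dot h_ib_i=\eta\int\dot x\,\bar b+\eta\int\sum_i\dot h_i(b_i-\bar b). \tag{22}$$

For the first term, convexity gives $\int x\bar b^2\le V_1/[\eta(1-\eta)]$.

For the second term, note that $b_i(t)-b_j(t)=\eta\int(h_j-h_i)(s)\,b_{ij}(t,s)\,ds$. Consequently,

$$(b_i-b_j)^2\le2\eta^2\int(h_i+h_j)(s)\,b_{ij}^2\,ds.$$

We insert this into the identity $\sum_ih_i(b_i-\bar b)^2=x^{-1}\sum_{i<j}h_ih_j(b_i-b_j)^2$ and use $h_i/x\le\mu:=\min(1,1/x)$. The result is

$$\int\mu^{-1}\sum_ih_i(b_i-\bar b)^2\le\frac{4V_2}{(1-\eta)^2}.$$

Applying Cauchy–Schwarz to eq. (22) and averaging over the $t_i$ yields

$$I\le\frac\eta{1-\eta}\Big\langle\frac{\dot x^2}x\Big\rangle+\frac{4\eta^2}{(1-\eta)^2}\langle\mu\zeta\rangle,\qquad\zeta(t)=\sum_i(t-t_i-1)^2h_i(t). \tag{23}$$

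Eq. (20) with $\Phi=\sum_i\delta(t-t_i)$ and $x_0=R$ bounds the first average by $2R\Gamma$.

It remains to bound $\langle\mu\zeta\rangle$. The function $\zeta$ is $x$ passed through a filter with transfer function

$$\frac12\Big[1+\Big(\frac{1-i\omega}{1+i\omega}\Big)^2\Big].$$

This equals one at $\omega=0$ and has modulus at most one. Thus $\langle\zeta\rangle=R$ and $\langle(\zeta-R)^2\rangle\le R^2\Gamma$. By Chebyshev's inequality, $x<R/2$ has probability at most $4\Gamma$. This event contributes at most $4R\Gamma+R\sqrt\Gamma\sqrt{4\Gamma}=6R\Gamma$ to $\langle\mu\zeta\rangle$. Elsewhere $\mu\le2/R$, which contributes at most 2. Inserting both bounds into eq. (23) proves eq. (21).

In particular, any light with $G\le1$ has $I\le\eta(1+19\eta)/[\tau(1-\eta)^2]$. For $\eta\ll1$ and $\eta_h\to1$, the Poisson pairs of eq. (18) come within a factor of about eight of this universal limit.

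### E. Quantum Advantage

The size of the advantage depends on which resources are held fixed.

**Equal photon number.** Let $h$ include the IRF. The labelling argument of sec. II gives $I\le\eta R\int\dot h^2/h$ for any light. With a background rate $R_b$, a well-separated laser pulse of $n$ photons yields the information

$$\int\frac{(\eta n\dot h)^2}{\eta nh+R_b}\,dt.$$

This reaches the same limit per photon as $n\to\infty$. Thus there is no quantum advantage. Background suppression by heralding, as observed in ref. [10], can also be obtained with rarer and stronger laser pulses, at the price of a larger $G$.

**Equal flux and equal $G$.** Both sources now deliver the same one-photon and two-step doses in the same time. By eqs. (15) and (19), every classical source has $\mathcal F^{-2}\le1/(B\tau)$. Sec. IV A then gives, for a negligible IRF,

$$\boxed{\;\frac{I_{\rm pairs}}{I_{\rm classical}}\ge\frac{(1-\bar n)\,\eta_hB\tau}{80/27+8A(1+\eta_1\eta_2)}.\;} \tag{24}$$

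With the optimal weight, this lower bound improves to $\eta_hB\tau$ as $A,\bar n\to0$. No quantum source can gain more than about $2B\tau$ over the best classical one, because $\mathcal F\ge1$ and laser pulses reach $\mathcal F^{-2}\simeq G-1$.

As an example, $\tau=1$ ns, $B=10^{12}\ \mathrm s^{-1}$, $\eta_h=0.3$, $A=0.01$ and $\bar n=10^{-5}$ give a variance reduction by a factor above 97. The fluorescence efficiency matters essentially only through the background term $R_b\tau/\eta_1$ in $A$. This advantage therefore does not need the low losses anticipated in ref. [9].

A related gain over split thermal light is known from photon-counting quantum illumination [23]. Eq. (24) holds against every classical source with the same $G$. Conversely, a measured $\mathcal F^{-2}>4(\sqrt G-1)$ certifies nonclassical light within the model.

**Equal precision in equal time.** Finally, we let each source choose its flux and minimize the two-step dose at a given $\rho=I\tau/\eta=R\tau/\mathcal F^2$. Eq. (19) and $\mathcal F\ge1$ imply

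$$D_{\rm classical}\ge\big(\mathcal F^2+\tfrac14\big)^2\rho^2\ge\tfrac{25}{16}\rho^2. \tag{25}$$

Laser pulses with $a=3$ achieve $D\approx3.64\rho^2$. Weak pair sources without background achieve $D\simeq G\rho^2/\eta_h^2$. They therefore beat all classical light if $\eta_h>\frac45\sqrt G$, although only by a constant factor.

The optimum over all quantum light is exponentially smaller. With $\tau=1$ and ordered photon times,

$$D=T^{-1}\,\mathrm E\sum_i\sum_{l\ge1}e^{-(t_{i+l}-t_i)}.$$

For $n$ photons, the mean of $t_{i+l}-t_i$ over $i$ is $lT/n$. Jensen's inequality, applied over $i$ and then over $n$, gives $D\ge\sum_lRe^{-l/R}$. Since $R\ge\rho$,

$$D\ge\frac{\rho}{e^{1/\rho}-1}. \tag{26}$$

A periodic train of single photons attains $D=R/(e^{1/R}-1)$. In the statistic $\sum_j\dot x(t_j)/x(t_j)$ over its fluorescence clicks, each incident photon contributes an independent term of mean zero. The variance and the derivative of the mean both equal $\eta T\langle\dot x^2/x\rangle$, so the train achieves the information of eq. (5) with $a=1/(2R)$. Then $1/\rho-1/R\to0$ as $R\to0$, and the minimal dose is

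$$D_{\min}=\rho\,e^{-1/\rho}\,[1+o(1)],\qquad\rho\to0. \tag{27}$$

This saving requires less than about one photon per lifetime. To leading order in $\eta$, eq. (23) shows that any quantum source is matched by weak laser pulses placed at its photon times. These pulses add only $R\tau/2$ to the dose, which is negligible for $R\tau\gg1$. In ordinary samples, two-step bleaching is already weak at the low fluxes where the saving occurs.

## V. Conclusion

We have obtained the quantitative bounds on quantum-enhanced lifetime measurement that ref. [9] left open. Classical light needs intensity fluctuations to carry timing information, as expressed by eq. (19). Photon pairs evade this requirement and gain a factor of order $\eta_hB\tau$ at equal flux and equal $G$. Eq. (21) limits what any other quantum source can add, and no source wins on photon number alone. For the continuous-wave method, eqs. (13), (16) and (18) give the achievable precision and the shortest integration time at low gain.

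Two constants remain undetermined. The best coefficient of $G-1$ in eq. (19) lies between 1 and 2, and the best classical coefficient in eq. (25) lies between $25/16$ and 3.64. Saturation, feedback from the fluorescence and coherent emitters are outside the model. An experimental test of eq. (19) would need the heralded setup of ref. [9], a count of all fluorescence photons, and a measurement of $g^{(2)}$ in the excitation arm.

## Data Availability Statement

No experimental or simulated data were generated. All numerical examples are evaluations of the stated formulas.
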